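\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Sha}{\operatorname{Sha}}

\title[Negligible classes over global fields]{Negligible classes over global fields and over function fields of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finite group and let $A$ be a finite $p$-primary $H$-module. Merkurjev and Scavia described the classes in $H^2(H,A)$ that are killed by all homomorphisms $\Gamma_K\to H$, where $K$ runs over all fields with enough roots of unity. We describe the classes that are killed over a single global field $K$ with enough roots of unity. The description applies to every function field, to every number field if $H$ is a $p$-group, and to every number field with enough $p$-adic places in general. Without roots of unity, and outside the special case at $2$, we describe the classes killed over all finite extensions of a global field. We also show that, over a Hilbertian field, one surface detects all non-negligible classes.
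\end{abstract}

\maketitle

\section{Introduction}

\subsection{The embedding problem with abelian kernel}
One way to tell an absolute Galois group $\Gamma_K$ from an arbitrary profinite group is to list the embedding problems that it always solves. Let $H$ be a finite group, let $A$ be a finite $H$-module, and let $\alpha\in H^2(H,A)$ be the class of an extension
\[0\longrightarrow A\longrightarrow \tilde H\longrightarrow H\longrightarrow 1.\]
A continuous homomorphism $\rho\colon\Gamma_K\to H$ lifts to $\tilde H$ exactly when $\rho^*\alpha=0$. We set
\[H^2(H,A)_K=\{\alpha\in H^2(H,A):\ \rho^*\alpha=0\text{ for all }\rho\colon\Gamma_K\to H\}.\]
Serre's group $H^2(H,A)_{\on{neg},F}$ of classes \emph{negligible over} a field $F$ is the intersection of the $H^2(H,A)_K$ over all extensions $K/F$.

Gherman and Merkurjev \cite{GM} computed this intersection for trivial modules. For arbitrary modules, let $\overline H{}^2(H,A)$ be the subgroup generated by the corestrictions of the classes $a\cup\chi$, where $H'\subset H$, $a\in A^{H'}$ and $\chi\in H^2(H',\Z)$. Write $e(-)$ for the exponent. Merkurjev and Scavia \cite[Theorem 1.3]{MS} proved that
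\begin{equation}\label{ms}
H^2(H,A)_{\on{neg},F}=\overline H{}^2(H,A)
\end{equation}
whenever $F$ contains a primitive root of unity of order $e(A)e(H)$. The field on which they detect non-negligible classes is $F(V)^H$, for a faithful representation $V$. In this article we refine (\ref{ms}) by computing individual terms $H^2(H,A)_K$ of the intersection.

\subsection{Global fields}
The motivating example for (\ref{ms}) is the problem of lifting mod $p$ Galois representations modulo $p^2$, which first arose over number fields. For such fields, (\ref{ms}) does not decide the question. The class of $\on{GL}_n(\Z/p^2\Z)\to\on{GL}_n(\F_p)$ is not negligible if $p$ is odd and $n\geq3$ \cite{MS}, or if $p=2$ and $n\geq5$ \cite{MS2}. Yet Khare and Larsen \cite{KL} showed that for $n=3$ it is killed over every number field containing $\mu_{p^2}$, and Scavia \cite{Sc} showed that for $p=2$ it is killed over every global field. Local conditions do not decide the question either: for odd $p$, Scavia \cite{Sc} found global representations that lift at every place but not globally.

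These results concern one family of extensions. We know of no earlier description of $H^2(H,A)_K$ for a global field $K$ and a general pair $(H,A)$.

\subsection{The main theorem}
We fix a prime $p$ and assume, without loss of generality, that $A$ is $p$-primary. Let $\mu=\Q_p/\Z_p$. A finite set $X$ with an action of a group $G$ will be called \emph{covering} if every element of $G$ fixes a point of $X$. We let
\[T_X=\mu^X/\mu\]
be the $G$-module of functions $X\to\mu$ modulo constants. A group is \emph{bicyclic} if it is abelian and can be generated by two elements.

For $0\leq s\leq\infty$, we define $H^2(H,A)_s$ as the intersection of the kernels of the maps
\begin{equation}\label{test}
H^2(H,A)\xrightarrow{\on{res}}H^2(G,A)\xrightarrow{\varphi_*}H^2(G,T_X).
\end{equation}
Here $G$ runs over the $p$-subgroups of $H$, $X$ runs over the covering $G$-sets in which at most $s$ orbits have non-bicyclic stabilizers, and $\varphi$ runs over the $G$-homomorphisms $A\to T_X$. Finitely many explicit triples suffice (Lemma \ref{finite}), so these groups are computable.

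\begin{thm}\label{main}
Let $H$ be a finite group with Sylow $p$-subgroup $P$, let $A$ be a finite $p$-primary $H$-module, and let $K$ be a global field containing a primitive root of unity of order $e(A)|P|$.
\begin{enumerate}
\item If $K$ is a function field, then $H^2(H,A)_K=H^2(H,A)_0$.
\item If $K$ is a number field with $s$ places above $p$, then
\[H^2(H,A)_\infty\subset H^2(H,A)_K\subset H^2(H,A)_s.\]
The three groups coincide if $s$ is at least the number of subgroups of $P$. If $H=P$, then $H^2(H,A)_K=H^2(H,A)_s$ whatever the value of $s$.
\end{enumerate}
\end{thm}

Thus, among fields with these roots of unity, an embedding problem with abelian kernel that is always solvable over one global function field is always solvable over all of them, in every characteristic. The classes killed over all finite extensions of $K$ form $H^2(H,A)_0$ in case (1) and $H^2(H,A)_\infty$ in case (2). Both inclusions
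\[\overline H{}^2(H,A)\subset H^2(H,A)_\infty\subset H^2(H,A)_0\]
can be strict. For the first, take $\on{GL}_5(\Z/4\Z)\to\on{GL}_5(\F_2)$ and use \cite{MS2,Sc}. For the second, see Example \ref{central}.

\subsection{Fields without roots of unity}
If finite extensions are allowed, the roots of unity may be replaced by the cyclotomic character $\kappa$. Let $F$ be a global field of characteristic different from $p$, and let $\Delta=\kappa(\Gamma_{F(\mu_p)})\subset\Z_p^\times$. We assume that $\Delta\cong\Z_p$. This holds if $p$ is odd, if $F$ is a function field, or if $\sqrt{-1}\in F$.

The group $P\times\Delta$ acts on $A$ through $P$ and on $\mu$ through $\Delta$. Call an open subgroup $D\subset P\times\Delta$ \emph{tame} if $D\cap P$ is cyclic and conjugation by any $(g,\delta)\in D$ acts on it as the $\delta$-th power. Call $D$ \emph{$p$-adic} if its image in $\Delta$ lies in $\kappa(\Gamma_{F_v})$ for some $p$-adic place $v$ of $F$.

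\begin{thm}\label{noroots}
Let $H$, $P$ and $A$ be as in Theorem \ref{main}, and let $F$ be as above. For $\alpha\in H^2(H,A)$, the following are equivalent.
\begin{enumerate}
\item We have $\alpha\in H^2(H,A)_K$ for every finite extension $K/F$.
\item For every open subgroup $G\subset P\times\Delta$, every covering $G$-set $X$ whose stabilizers are tame or $p$-adic, and every $G$-homomorphism $A\to T_X$, the image of $\alpha$ in $H^2(G,T_X)$ is zero.
\end{enumerate}
\end{thm}

For $F=\Q$ the condition on stabilizers is empty. We therefore obtain all extensions with abelian kernel of odd order whose embedding problem is solvable over every number field.

\subsection{Function fields of surfaces}
Two variables are enough to recover the group $\overline H{}^2(H,A)$.

\begin{thm}\label{surface}
Let $H$ and $A$ be as above, and let $F$ be a Hilbertian field containing a primitive root of unity of order $e(A)e(H)$. There exist a function field $K$ of a surface over $F$ and a homomorphism $\rho\colon\Gamma_K\to H$ such that the kernel of $\rho^*\colon H^2(H,A)\to H^2(K,A)$ is $\overline H{}^2(H,A)$.
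\end{thm}

This applies to global fields. It also applies to $F(t)$ for any $F$, so transcendence degree three always suffices in (\ref{ms}), whatever the group $H$.

Three cases are not settled here: transcendence degree one over a global field; the exact value of $H^2(H,A)_K$ when $H\neq P$ and $K$ is a number field with few $p$-adic places; and the case $p=2$, $-1\in\Delta$ of Theorem \ref{noroots}.

\subsection{Contents}
In Section \ref{s2} we use Poitou--Tate duality to show that the modules $T_X$ detect degree two classes over global fields. Section \ref{s3} constructs homomorphisms from local Galois groups. Section \ref{s4} contains the key step, Theorem \ref{real}, which constructs global homomorphisms that do not kill a given class in $H^2(G,T_X)$. Theorems \ref{main} and \ref{noroots} are proved in Section \ref{s5}, and Theorem \ref{surface} in Section \ref{s6}.

The proof of Theorem \ref{real} climbs a central series and adds an auxiliary ramified prime at each stage, as in the method of Scholz, Reichardt and Shafarevich \cite[\S9.6]{NSW}. At each stage we also prescribe the arithmetic Chern--Simons invariants of Kim \cite{Kim,CKKPY}; compare the orientations of Sawin and Wood \cite{SW}. Extensions with prescribed completions were constructed for larger classes of groups by Harpaz and Wittenberg \cite{HW} and by Demeio \cite{Dem}, and extensions with cyclic decomposition groups by Sonn \cite{So}. We need both features at once, together with control of a degree three invariant. The special role of the $p$-adic places also appears in \cite{DLN}.

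\subsection*{Notation}
Homomorphisms and cochains are continuous, and a \emph{character} of a cohomology group is a homomorphism to $\Q/\Z$. For a field $k$ of characteristic different from $p$, we identify $\mu$ with the group of $p$-primary roots of unity, written additively, and we set $\Delta_k=\kappa(\Gamma_k)$. Subgroups of $H$ act trivially on $\mu$.

All places are non-archimedean. For a place $v$ of a global field $K$, we write $\Gamma_v\subset\Gamma_K$ for a decomposition group and $\inv_v\colon H^2(K_v,\mu)\hookrightarrow\Q/\Z$ for the invariant map. We write $\Gamma_S$ for the Galois group of the maximal extension unramified outside $S$.

If $\beta$ is a cochain of $G$ with values in $\mu^X$ and $x\in X$, then $\beta_x$ is the $\mu$-valued cochain of the stabilizer $G_x$ obtained by evaluation at $x$. By Shapiro's lemma, these maps identify $H^i(G,\mu^X)$ with $\bigoplus H^i(G_x,\mu)$, where $x$ runs over representatives of the orbits.

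\section{Covering sets}\label{s2}

\begin{lemma}\label{finite}
In the definition of $H^2(H,A)_s$, it suffices to use the sets $X$ with two points and trivial action, and the sets $X$ in which distinct orbits have non-conjugate stabilizers. In particular, $H^2(H,A)_s=H^2(H,A)_\infty$ if $s$ is at least the number of subgroups of $P$.
\end{lemma}

\begin{proof}
Suppose that $X=X'\sqcup G/D$ and that there is a $G$-map $\pi\colon G/D\to X'$. Then $X'$ is covering, and $(f',f)\mapsto(f',f-f'\circ\pi)$ induces an isomorphism $T_X\cong T_{X'}\oplus\mu^{G/D}$. By Shapiro's lemma, the second summand imposes the same conditions as the group $D$ acting trivially on two points. If two orbits of $X$ are isomorphic to $G/D$ and $X$ is allowed in (\ref{test}), then so are $X'$ and this two-point set. We conclude by induction on the number of orbits.
\end{proof}

\begin{example}\label{central}
Let $H$ be a $p$-group and let $A=\mu_n\subset\mu$, with trivial action. Then $\overline H{}^2(H,A)$ is the kernel of $j\colon H^2(H,A)\to H^2(H,\mu)$.

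Let $X$ be a covering $G$-set, and let $f\in\mu^X$ be invariant modulo constants. The constant $gf-f$ vanishes at a fixed point of $g$, so $f$ is invariant. Normalizing functions to vanish at a chosen point, we see that every $\varphi\colon A\to T_X$ lifts to $\mu^X$. Hence (\ref{test}) kills $\alpha$ as soon as $j(\alpha)$ vanishes on all stabilizers. Two-point sets give the converse implications. Thus $H^2(H,A)_\infty=\overline H{}^2(H,A)$, while $H^2(H,A)_0=j^{-1}B_0(H)$, where $B_0(H)$ is the group of classes that vanish on all bicyclic subgroups. This is the Bogomolov multiplier, which can be non-zero \cite{Bo}.
\end{example}

\begin{prop}\label{detect}
Let $K$ be a global field of characteristic different from $p$ with no real embedding, let $A$ be a finite $p$-primary $\Gamma_K$-module, and let $\xi\in H^2(K,A)$ be non-zero. Let $L/K$ be a finite Galois extension such that $\Gamma_L$ acts trivially on $A$ and on $\mu_{e(A)}$. Let $S$ be a finite set of places containing those ramified in $L$ and those where $\xi_v\neq0$. For $v\in S$, let $U_v$ be an open subgroup with $\Gamma_v\subset U_v\subset\Gamma_v\Gamma_L$. Set
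\[X=\coprod_{v\in S}\Gamma_K/U_v\ \sqcup\coprod_{C\text{ cyclic}}\on{Gal}(L/K)/C.\]
Then there is a $\Gamma_K$-homomorphism $\varphi\colon A\to T_X$ such that $\varphi_*\xi\neq0$.
\end{prop}

\begin{proof}
Every $\Gamma_v$ fixes a point $x_v\in X$. We take the base point of $\Gamma_K/U_v$ if $v\in S$, and a point of the second coproduct otherwise.

Suppose first that $\xi_v\neq0$ for some $v$. Local duality gives a $\Gamma_v$-homomorphism $\psi\colon A\to\mu$ with $\psi_*\xi_v\neq0$. It is $U_v$-equivariant, so it induces $A\to\mu^{\Gamma_K/U_v}\subset\mu^X$. Let $\varphi$ be the composite with $\mu^X\to T_X$. If $\varphi_*\xi=0$, then the image of $\xi$ in $H^2(K,\mu^X)$ comes from some $\beta\in H^2(K,\mu)$. Evaluating at the points $x_w$, we find that $v$ is the only place where $\beta$ is non-zero. This contradicts Brauer reciprocity.

Suppose now that $\xi\in\Sha^2(K,A)$, and let $A'=\on{Hom}(A,\mu)$. By Poitou--Tate duality \cite[(8.6.7)]{NSW}, there is $u\in\Sha^1(K,A')$ with $\ang{\xi,u}\neq0$. By Chebotarev's theorem, $u$ is inflated from $\on{Gal}(L/K)$. There it vanishes on all decomposition groups, hence on all cyclic subgroups. Therefore $u$ vanishes on all stabilizers of $X$.

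Let $I$ be the kernel of the augmentation $\Z[X]\to\Z$, and let $u_X\in H^1(K,I)$ be the class of this extension. The exact sequence
\[\on{Hom}_{\Gamma_K}(I,A')\to H^1(K,A')\to H^1(K,\on{Hom}(\Z[X],A'))\]
shows that some $I\to A'$ takes $u_X$ to $u$. Let $\varphi\colon A\to\on{Hom}(I,\mu)=T_X$ be the dual map. The points $x_v$ show that $u_X$ is locally trivial. For every $p$-power $m\geq e(A)$, the class $\varphi_*\xi\in\Sha^2(K,T_X[m])$ therefore pairs with $u_X\in\Sha^1(K,I/m)$, and the result is $\ang{\xi,u}\neq0$. Passing to the direct limit over $m$, we get $\varphi_*\xi\neq0$ in $H^2(K,T_X)$.
\end{proof}

\section{Homomorphisms from local Galois groups}\label{s3}

A \emph{cyclotomic group} is a profinite group $G$ with a homomorphism $\kappa\colon G\to\Z_p^\times$ whose image is isomorphic to $\Z_p$ and whose kernel $N_G$ is a finite $p$-group. It acts on $\mu$ through $\kappa$, and it fixes $\mu_p$. \emph{Homomorphisms from Galois groups to cyclotomic groups are always required to commute with $\kappa$.} We call $G$ \emph{tame} if $N_G$ is cyclic and $g\tau g^{-1}=\tau^{\kappa(g)}$ for all $g\in G$ and $\tau\in N_G$.

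A cyclotomic group $G$ is pro-$p$, and it has arbitrarily small open central subgroups $Z\cong\Z_p$. Since $\mu^Z$ is finite and $H^i(Z,\mu)=0$ for $i>0$, the groups $H^i(G,\mu)$ are finite.

Let $C\subset N_G$ be a subgroup of order $p$ which is central in $G$. We identify $C$ with $\mu_p$ and set $\bar G=G/C$. A normalized $i$-cocycle $\omega$ of $G$ with values in $\mu$ is \emph{special} if there is a normalized cocycle $b=b_\omega\in Z^{i-1}(\bar G,\Z/p)$ such that
\[\omega(c_1g_1,\dots,c_ig_i)=\omega(g_1,\dots,g_i)+b(\bar g_2,\dots,\bar g_i)\,c_1\qquad(c_j\in C,\ g_j\in G).\]
If $\rho\colon\Gamma\to G$ lifts $\bar\rho\colon\Gamma\to\bar G$ and $\chi\colon\Gamma\to C$ is a homomorphism, we then have an equality of cochains
\begin{equation}\label{twist}
(\chi\rho)^*\omega=\rho^*\omega+\chi\cup\bar\rho^*b_\omega.
\end{equation}

\begin{lemma}\label{special}
Every class in $H^2(G,\mu)$, and every class in the kernel of $H^3(G,\mu)\to H^3(C,\mu)$, is represented by a special cocycle.
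\end{lemma}

\begin{proof}
Let $i$ be the degree. As $\mu$ is divisible, $H^2(C,\mu)=0$. Hence the class lies in step $i-1$ of the Hochschild--Serre filtration. By the description of that filtration on cochains \cite[Chapter II]{HS}, it is represented by a normalized cocycle $\omega$ that depends on its last $i-1$ arguments only modulo $C$. The equation $d\omega(g_1,c,g_2,\dots,g_i)=0$ reads
\[\omega(g_1c,g_2,\dots,g_i)=\omega(g_1,\dots,g_i)+g_1\omega(c,g_2,\dots,g_i).\]
Taking $g_1\in C$, we see that $\omega(c,g_2,\dots,g_i)$ is additive in $c$. It therefore has the form $b(\bar g_2,\dots,\bar g_i)c$, and it is fixed by $G$. The equation $d\omega(c,g_1,\dots,g_i)=0$ says that $b$ is a cocycle.
\end{proof}

\begin{prop}\label{wild}
Let $G$ be a cyclotomic group with $|N_G|=p^a$. Let $k$ be a finite extension of $\Q_p$ of degree at least $2a$, with $\Delta_k=\kappa(G)$. Then every character $\nu$ of $H^2(G,\mu)$ equals $\inv\circ\rho^*$ for some surjection $\rho\colon\Gamma_k\to G$.
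\end{prop}

\begin{proof}
If $a=0$, then $H^2(G,\mu)=0$. Otherwise choose $C$ as above. By induction there is a surjection $\bar\rho\colon\Gamma_k\to\bar G$ with $\inv\circ\bar\rho^*=\nu\circ\on{inf}$. The class of $G$ in $H^2(\bar G,\mu_p)$ inflates to zero, so its pullback by $\bar\rho$ has invariant zero. Hence $\bar\rho$ lifts to some $\rho_0\colon\Gamma_k\to G$.

The character $\nu-\inv\circ\rho_0^*$ kills inflated classes. Its value on a special cocycle $\omega$ is thus a linear function of $b_\omega\in H^1(\bar G,\Z/p)$. This space has dimension $r\leq a$, and $\bar\rho^*$ embeds it in $H^1(k,\Z/p)$. By local duality, there is $\chi\in H^1(k,C)$ such that
\[\nu(\omega)-\inv\rho_0^*\omega=\inv(\chi\cup\bar\rho^*b_\omega)\]
for all special $\omega$. By (\ref{twist}) and Lemma \ref{special}, we have $\nu=\inv\circ(\chi\rho_0)^*$.

Since $\dim H^1(k,C)=[k:\Q_p]+2>2r$, there are more than $p^r$ such $\chi$. A non-surjective lift of $\bar\rho$ factors through a section of $G\to\bar G$, and there are at most $p^r$ sections. So $\chi\rho_0$ is surjective for some choice of $\chi$.
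\end{proof}

\begin{prop}\label{tame}
Let $K$ be a global field with $\Delta_K\cong\Z_p$, and let $G$ be a cyclotomic group with $\kappa(G)\subset\Delta_K$. Let $\nu$ be a character of $H^2(G,\mu)$. Assume one of the following:
\begin{enumerate}
\item $G$ is tame;
\item $G=B\times\Delta_K$ with $B$ bicyclic, and $\nu$ factors through restriction to $B$.
\end{enumerate}
Then $\nu=\sum_{v\in S}\inv_v\circ\rho_v^*$ for some finite set of places $S$ and homomorphisms $\rho_v\colon\Gamma_v\to G$. The set $S$ may be taken disjoint from any given finite set.
\end{prop}

\begin{proof}
Let $W$ be the set of characters that have the form $\inv_v\circ\rho_v^*$ for infinitely many $v$. As $H^2(G,\mu)$ is finite, the sums of elements of $W$ form a group, and it suffices to show that $\nu$ lies in it. By duality and the pigeonhole principle, it is enough to prove the following: if $\nu(\beta)\neq0$, then for infinitely many $v$ there is $\rho_v$ with $\rho_v^*\beta\neq0$.

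We first find a tame open subgroup $D\subset G$ with $\beta|_D\neq0$. In case (1), take $D=G$. In case (2), write $B=\ang{\sigma,\tau}$. Since $\beta|_B\neq0$ and $\mu$ is divisible, lifts of $\sigma$ and $\tau$ to the corresponding central extension of $B$ do not commute. Choose a $p$-power $m$ and an open subgroup $Z\subset\Delta_K$ which fixes $\mu_{m|B|}$, such that $\beta|_{B\times Z}$ is inflated from $H^2(B,\mu_m)$. Let $\delta$ generate $Z$, and let $D$ be the closed subgroup generated by $(\tau,1)$ and $(\sigma,\delta)$. It is tame. In the extension of $B\times Z$ by $\mu$, a lift of $\tau$ of order dividing $|B|$ is centralized by $Z$. It therefore commutes with no lift of $(\sigma,\delta)$, and so $\beta|_D\neq0$.

By Chebotarev's theorem, there are infinitely many $v\nmid p$ with $\kappa(\Gamma_v)=\kappa(D)$. For these $v$, the presentation of the tame Galois group gives a surjection $\rho_v\colon\Gamma_v\to D$ taking the inertia group $I_v$ onto $N_D$. Frobenius acts trivially on $\on{Hom}(N_D,\mu)$ and on $\on{Hom}(I_v,\mu)$. The Hochschild--Serre spectral sequences then identify $\rho_v^*\colon H^2(D,\mu)\to H^2(K_v,\mu)$ with the injection $\on{Hom}(N_D,\mu)\to\on{Hom}(I_v,\mu)$. Thus $\rho_v^*\beta\neq0$.
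\end{proof}

\section{Homomorphisms from global Galois groups}\label{s4}

In this section, $K$ is a global field with $\Delta_K\cong\Z_p$. It contains $\mu_p$ and has no real embedding.

\begin{thm}\label{real}
Let $G$ be a cyclotomic group with $\kappa(G)=\Delta_K$, and let $X$ be a covering $G$-set. Let $S_0$ be a finite set of places. For $v\in S_0$, let $x_v\in X$ and let $\rho_v\colon\Gamma_v\to G_{x_v}$ be a homomorphism. Let $\nu$ be a character of $H^2(G,T_X)$ such that
\begin{equation}\label{bdry}
\nu(\bar\beta)=\sum_{v\in S_0}\inv_v\rho_v^*\beta_{x_v}\qquad\text{for all }\beta\in H^2(G,\mu^X),
\end{equation}
where $\bar\beta$ is the image of $\beta$. Let $\eta\in H^2(G,T_X)$ satisfy $\nu(\eta)\neq0$. Then there is a surjection $\rho\colon\Gamma_K\to G$ such that $\rho^*\eta\neq0$ in $H^2(K,T_X)$.
\end{thm}

We use the following facts from \cite[\S8.3, \S8.6]{NSW}. Let $S$ be a non-empty finite set of places containing the $p$-adic ones. Then $\on{cd}_p\Gamma_S\leq2$, and $H^1(\Gamma_S,\Z/p)$ is finite. The images of $H^1(\Gamma_S,\mu_p)$ and $H^1(\Gamma_S,\Z/p)$ in the products over $S$ of the local groups are exact annihilators of each other. If the ring of $S$-integers is principal, then $H^2(\Gamma_S,\mu_p)$ embeds in $\prod_{v\in S}H^2(K_v,\mu_p)$.

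\subsection{Fillings}
Let $\mathbf r=(\rho_v\colon\Gamma_v\to G)_{v\in S}$ be a finite family of homomorphisms to a cyclotomic group. Let $R(G,\mathbf r)$ be the group of tuples $(\omega,(\theta_v)_{v\in S})$, where
\[\omega\in Z^3(G,\mu),\qquad\theta_v\in C^2(\Gamma_v,\mu),\qquad d\theta_v=\rho_v^*\omega.\]
Every $\omega$ occurs, because $H^3(K_v,\mu)=0$. A \emph{filling} of $\mathbf r$ is a homomorphism $z\colon R(G,\mathbf r)\to\Q/\Z$ such that
\begin{equation}\label{fill}
z\bigl(d\beta,(\rho_v^*\beta+\xi_v)\bigr)=\sum_{v\in S}\inv_v\xi_v\qquad\text{for all }\beta\in C^2(G,\mu),\ \xi_v\in Z^2(\Gamma_v,\mu).
\end{equation}
Since $\Q/\Z$ is divisible, a filling exists if $\sum_v\inv_v\circ\rho_v^*$ vanishes on $H^2(G,\mu)$. Two fillings differ by a character of $H^3(G,\mu)$. Fillings may be pushed forward along homomorphisms of cyclotomic groups, and fillings for disjoint sets of places may be added.

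Suppose that $S$ is non-empty and contains the $p$-adic places, and let $\rho\colon\Gamma_S\to G$. Choose $\theta\in C^2(\Gamma_S,\mu)$ with $d\theta=\rho^*\omega$, and set
\[[\rho]\bigl(\omega,(\theta_v)\bigr)=\sum_{v\in S}\inv_v(\theta_v-\theta).\]
By reciprocity, this does not depend on $\theta$. It defines a filling $[\rho]$ of $(\rho|_{\Gamma_v})_{v\in S}$. This is the expression for Chern--Simons invariants used in \cite{Kim,CKKPY}.

\subsection{Configurations}
Fix $G$, $X$ and $\eta$ as in Theorem \ref{real}. Lift a cocycle representing $\eta$ to $\gamma\in C^2(G,\mu^X)$, so that $d\gamma\in Z^3(G,\mu)$. A \emph{configuration} consists of a finite set of places $S$, points $x_v\in X$ and homomorphisms $\rho_v\colon\Gamma_v\to G_{x_v}$ for $v\in S$, and a filling $z$ of the family $(\rho_v\colon\Gamma_v\to G)$. Its \emph{value} is
\[z\bigl(d\gamma,(\rho_v^*\gamma_{x_v})\bigr)\in\Q/\Z.\]
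The following two operations preserve the value.

\smallskip
\emph{Adding a place.} Take $w\notin S$, a point $x_w\in X$, an open subgroup $D\subset G_{x_w}$, a homomorphism $\rho_w\colon\Gamma_w\to D$, and a filling $f$ of $\rho_w$ for the group $D$. Add the push-forward of $f$ to $z$. The value changes by $f(d\gamma_{x_w},\rho_w^*\gamma_{x_w})$, which is zero by (\ref{fill}). An open subgroup $D\cong\Z_p$ can always be used: it has a fixed point because $X$ is covering, and $f$ exists because $H^2(D,\mu)=0$.

\smallskip
\emph{Conjugating at a place.} For $g\in N_G$ and an $i$-cochain $\beta$, set
\begin{align*}
(g_*\beta)(g_1,\dots,g_i)&=g\,\beta(g^{-1}g_1g,\dots,g^{-1}g_ig),\\
(h_g\beta)(g_1,\dots,g_{i-1})&=\sum_{j=0}^{i-1}(-1)^j\beta(g_1,\dots,g_j,g,g^{-1}g_{j+1}g,\dots,g^{-1}g_{i-1}g).
\end{align*}
The standard homotopy formula is $g_*-1=dh_g+h_gd$. At one place $v\in S$, replace $\rho_v$ by $g^{-1}\rho_vg$ and $x_v$ by $g^{-1}x_v$. Define the new filling by substituting $\theta_v-\rho_v^*h_g\omega$ for $\theta_v$ in $z$. If $\beta\in C^2(G,\mu^X)$ and $d\beta$ takes values in $\mu$, the homotopy formula gives
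\[(g^{-1}\rho_vg)^*\beta_{g^{-1}x_v}-\rho_v^*h_gd\beta=\rho_v^*\beta_{x_v}+d\rho_v^*(h_g\beta)_{x_v}.\]
For $\mu$-valued $\beta$, this shows that (\ref{fill}) still holds. For $\beta=\gamma$, it shows that the value is unchanged.

\smallskip
A configuration is \emph{full} if $S$ contains the $p$-adic places and the groups $\rho_v(\Gamma_v)$ topologically generate $G$. Since $G$ is pro-$p$, both operations preserve fullness. Let $M\subset N_G$ be normal in $G$. A \emph{solution modulo $M$} of a full configuration is a homomorphism $\bar\rho\colon\Gamma_S\to G/M$ such that $\bar\rho|_{\Gamma_v}=\rho_v\bmod M$ for all $v\in S$, and such that $[\bar\rho]$ is the push-forward of $z$. A solution is necessarily surjective.

\begin{lemma}\label{enlarge}
Let $\bar\rho$ be a solution modulo $M$. Any place $w\notin S$ may be added in such a way that $\bar\rho$ remains a solution.
\end{lemma}

\begin{proof}
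Lift $\bar\rho|_{\Gamma_w}$ to an unramified homomorphism $\rho_w\colon\Gamma_w\to G$. Its image $D$ is isomorphic to $\Z_p$. Its filling is given by $f(\omega,\theta_w)=\inv_w(\theta_w-\rho_w^*\beta)$, where $d\beta=\omega$ on $D$. For $\omega$ inflated from $G/M$, the new term of $[\bar\rho]$ is $\inv_w(\theta_w-\theta)$, with $\theta$ a cochain of $\Gamma_S$. These agree, because $\theta-\rho_w^*\beta$ is an unramified $2$-cocycle of $\Gamma_w$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $M'\subset M\subset N_G$ be normal subgroups of $G$ with $[M:M']=p$. A full configuration which has a solution modulo $M$ can be transformed, by the two operations above, into one which has a solution modulo $M'$.
\end{prop}

\begin{proof}
Write $G'=G/M'$, $\bar G=G/M$ and $C=M/M'$. The group $C$ is central in $G'$, and we identify it with $\mu_p$. Primes denote push-forwards to $G'$. Let $\bar\rho$ be the given solution.

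By Lemma \ref{enlarge}, we may assume that the ring of $S$-integers is principal. The homomorphisms $\rho'_v$ show that the obstruction to lifting $\bar\rho$ to $G'$ vanishes at all $v\in S$. Hence there is a lift $\rho_0\colon\Gamma_S\to G'$. Write $\rho'_v=\chi_v\rho_0|_{\Gamma_v}$, with $\chi_v\colon\Gamma_v\to C$.

\smallskip
\emph{Step 1: a linear form.} Let $E$ be the group of tuples $\mathbf e=(\omega,(\theta_v),\theta,a)$ such that $(\omega,(\theta_v))\in R(G',\mathbf r')$, the cocycle $\omega$ is special, and
\[\theta\in C^2(\Gamma_S,\mu),\quad d\theta=\rho_0^*\omega,\qquad a\in C^1(\Gamma_S,\Z/p),\quad da=\bar\rho^*b_\omega.\]
By (\ref{twist}), each $\theta_v-\theta+\chi_v\cup a$ is a cocycle of $\Gamma_v$. Define a homomorphism $\Phi\colon E\to\Q/\Z$ by
\[\Phi(\mathbf e)=z'\bigl(\omega,(\theta_v)\bigr)-\sum_{v\in S}\inv_v(\theta_v-\theta+\chi_v\cup a).\]
Let $J=\on{Ker}\bar\rho$. As $b_\omega$ is normalized, we have $a(\sigma\tau)=a(\sigma)+a(\tau)$ whenever $\tau\in J$. We claim that $\Phi(\mathbf e)=0$ if $a|_J=0$.

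Indeed, in that case $a=\bar\rho^*a_0$ with $da_0=b_\omega$. Choose a continuous map $t\colon G'\to C$ with $t(cg)=c+t(g)$ for all $c\in C$. Both $dt$ and $\omega-t\cup b_\omega$ are inflated from $\bar G$. Hence so is $\bar\omega=\omega+d(t\cup a_0)$, and its pullback to $\Gamma_S$ is the coboundary of $\theta+\rho_0^*t\cup a$. Using (\ref{fill}) and the fact that $\bar\rho$ is a solution, we get
\begin{align*}
z'\bigl(\omega,(\theta_v)\bigr)&=[\bar\rho]\bigl(\bar\omega,(\theta_v+\rho_v'^*t\cup a)\bigr)\\
&=\sum_{v\in S}\inv_v\bigl(\theta_v-\theta+(\rho_v'^*t-\rho_0^*t)\cup a\bigr).
\end{align*}
Since $\rho_v'^*t-\rho_0^*t=\chi_v$, the claim follows.

Thus $\Phi$ is a linear function of $a|_J\in\on{Hom}(J,\Z/p)$. By Pontryagin duality, there is $\sigma\in J$ such that
\begin{equation}\label{sigma}
\Phi(\mathbf e)=a(\sigma)/p\qquad\text{for all }\mathbf e\in E.
\end{equation}

\smallskip
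\emph{Step 2: an auxiliary place.} We make the following choices, in order.
\begin{itemize}
\item A finite subset $E_0\subset E$. It contains $(0,0,0,\psi)$ for every $\psi\in H^1(\Gamma_S,\Z/p)$, and it represents every class of $H^3(G',\mu)$ that occurs in $E$.
\item A finite set $\Omega$ of special cocycles. It contains those occurring in $E_0$, and it represents the kernel of $\on{res}\colon H^3(G',\mu)\to H^3(C,\mu)$; see Lemma \ref{special}.
\item An element $g\in M$ whose image $c$ generates $C$. Let $\iota\colon C\to\mu$ be the inclusion, and set $\epsilon(c^i,c^j)=\lfloor(i+j)/p\rfloor$ for $0\leq i,j<p$. Then $\iota\cup\epsilon$ generates $H^3(C,\mu)\cong\Z/p$. If $\on{res}\neq0$, we choose a cocycle $\omega_0$ of $G'$ whose restriction to $C$ is the cocycle $\iota\cup\epsilon$. Otherwise we set $\omega_0=0$.
\item An open central subgroup $Z\cong\Z_p$ of $G$, which we also view inside $G'$. It acts trivially on $X$ and on $\mu_{|M|}$, and $\omega_0$ and the elements of $\Omega$ factor through $G'/Z$.
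\end{itemize}
The group $D=\ang g\times Z$ has a fixed point in $X$, and every $\omega\in\Omega$ vanishes identically on its image $C\times Z$. Since $H^2(D,\mu)$ is finite and $H^2(\ang g,\mu)=0$, there is an open subgroup $Z'\subset Z$ such that
\begin{equation}\label{zero}
H^2(D,\mu)\to H^2(\ang g\times Z',\mu)\quad\text{is zero.}
\end{equation}

Let $U\subset\Gamma_S$ be an open normal subgroup such that $\rho_0(U)\subset Z'$ and such that the cochains $a$ occurring in $E_0$ factor through $\Gamma_S/U$. By Chebotarev's theorem, there are a place $w\notin S$ and a choice of $\Gamma_w$ with $\on{Frob}_w\in\sigma U$. Then $\rho_0(\Gamma_w)\subset C\times Z'$. For $\mathbf e\in E_0$, it follows that $\theta|_{\Gamma_w}$ is an unramified cocycle, and that $a|_{\Gamma_w}$ is an unramified homomorphism with $a(\on{Frob}_w)=a(\sigma)$.

\smallskip
\emph{Step 3: twisting.} Choose $\chi_w\in H^1(K_w,C)$ such that $\inv_w(\chi_w\cup\psi)=\psi(\on{Frob}_w)/p$ for all unramified $\psi\in H^1(K_w,\Z/p)$. It is ramified, and it is unique up to unramified classes. Let $S'=S\cup\{w\}$. Applying (\ref{sigma}) to $(0,0,0,\psi)$ gives
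\[\sum_{v\in S'}\inv_v(\chi_v\cup\psi)=0\qquad\text{for all }\psi\in H^1(\Gamma_S,\Z/p).\]
These $\psi$ are exactly the elements of $H^1(\Gamma_{S'},\Z/p)$ that are orthogonal to the unramified classes at $w$. By duality, after changing $\chi_w$ by an unramified class, the family $(\chi_v)_{v\in S'}$ comes from some $\chi\in H^1(\Gamma_{S'},C)$.

Set $\rho=\chi\rho_0\colon\Gamma_{S'}\to G'$. It restricts to $\rho_v'$ for all $v\in S$. At $w$ it has the form $(\lambda,\zeta)\colon\Gamma_w\to C\times Z'$, with $\lambda$ ramified. The field $K_w$ contains $\mu_{|M|}$, so $\lambda$ lifts to $\tilde\lambda\colon\Gamma_w\to\ang g$ by Kummer theory. By (\ref{zero}), the homomorphism $\rho_w=(\tilde\lambda,\zeta)\colon\Gamma_w\to D$ has a filling $f$. We add the place $w$ using $\rho_w$ and $f$. The difference of fillings
\[\delta=z'+f'-[\rho]\]
is a character of $H^3(G',\mu)$, and it remains to make it zero.

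Let $\mathbf e\in E_0$. We evaluate $\delta$ on $(\omega,(\theta_v)_{v\in S'})$, with $\theta_w=0$. The term $f'(\omega,0)=f(0,0)$ is zero. By (\ref{twist}), we have $\rho^*\omega=d(\theta-\chi\cup a)$. Therefore
\[\delta(\omega)=\Phi(\mathbf e)-\inv_w(\chi_w\cup a-\theta)=\Phi(\mathbf e)-a(\sigma)/p=0.\]
So $\delta$ kills every class that occurs in $E$.

\smallskip
\emph{Step 4: conjugating.} Let $\omega$ be a special cocycle. If $\bar\rho^*b_\omega$ is trivial at all $v\in S$, then it is trivial in $H^2(\Gamma_S,\Z/p)$. In that case $\omega$ occurs in $E$, and so $\delta(\omega)=0$. By linear algebra, there are $c_v\in C$ such that
\[\delta(\omega)=\sum_{v\in S}\inv_v(c_v\cup\bar\rho^*b_\omega)\qquad\text{for all special }\omega.\]
At each $v\in S$, we conjugate by an element of $M$ lifting $c_v$. This does not change $\rho'_v$, because $C$ is central. For special $\omega$ we have $h_{c_v}\omega=c_v\cup b_\omega$, so the operation subtracts the above sum from $z'(\omega,(\theta_v))$. We may thus assume that $\delta$ vanishes on the kernel of $\on{res}$.

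\smallskip
\emph{Step 5: the last class.} If $\on{res}=0$, we are done. Otherwise, $\delta$ is determined by $\delta(\omega_0)\in\frac1p\Z/\Z$. We may still change $\tilde\lambda$ and $f$. This does not affect $\delta$ on $\Omega$, whose elements vanish on $C\times Z$.

If $g^p=1$, then the pullback of $\omega_0$ to $\ang g$ has order $p$. We achieve $\delta(\omega_0)=0$ by adding to $f$ a character that factors through $H^3(\ang g,\mu)$.

If $g^p\neq1$, define $y\in C^1(D,\Z/p)$ by $y(g^iu)=\lfloor i/p\rfloor$ for $u\in Z$. Then $dy=-\epsilon$, so the pullback of $\omega_0$ to $D$ is $d(\iota\cup y)$. By (\ref{fill}),
\[f'(\omega_0,\theta_w)=\inv_w(\theta_w-\lambda\cup\tilde\lambda^*y).\]
Replace $\tilde\lambda$ by $\tilde\lambda\cdot g^{p\psi}$, where $\psi\colon\Gamma_w\to\Z_p$ is unramified, and choose a new filling $f$ using (\ref{zero}). This adds $\psi\bmod p$ to $\tilde\lambda^*y$, so it changes $\delta(\omega_0)$ by $-\inv_w(\lambda\cup\psi)$. As $\lambda$ is ramified, this quantity takes every value in $\frac1p\Z/\Z$.

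In both cases we obtain $\delta=0$, that is, $\rho$ is a solution modulo $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Let $\mathbf r=(\rho_v)_{v\in S_0}$. For $\beta\in C^2(G,\mu^X)$ such that $d\beta$ takes values in $\mu$, and for $\xi_v\in Z^2(\Gamma_v,\mu)$, set
\[z\bigl(d\beta,(\rho_v^*\beta_{x_v}+\xi_v)\bigr)=\nu(\bar\beta)+\sum_{v\in S_0}\inv_v\xi_v.\]
If the argument is zero, then $\beta$ is a cocycle, and the right side vanishes by (\ref{bdry}). So $z$ is well defined on a subgroup of $R(G,\mathbf r)$, and any extension of it is a filling. We obtain a configuration of value $\nu(\eta)$.

The group $G$ is generated by the images of finitely many sections $\varsigma\colon\Delta_K\to G$, and infinitely many places $w$ satisfy $\kappa(\Gamma_w)=\Delta_K$. We may therefore make the configuration full by adding places with $\rho_w=\varsigma\circ\kappa$. Since $H^3(\Delta_K,\mu)=0$, the cyclotomic character is a solution modulo $N_G$. Applying Proposition \ref{step} along a $G$-central series of $N_G$, we get a configuration of value $\nu(\eta)$ with a solution $\rho\colon\Gamma_S\to G$.

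Suppose that $\rho^*\eta=0$ in $H^2(K,T_X)$. After enlarging $S$ by Lemma \ref{enlarge}, we may write $\rho^*\gamma=du+\theta$, with $u\in C^1(\Gamma_S,\mu^X)$ and $\theta\in C^2(\Gamma_S,\mu)$. Then $d\theta=\rho^*d\gamma$, and
\[\nu(\eta)=[\rho]\bigl(d\gamma,(\rho^*\gamma_{x_v})\bigr)=\sum_{v\in S}\inv_v(du_{x_v})=0.\]
This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{noroots}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A$ and $P$ are non-trivial. Then $\mu_{p^2}\subset K$, and so $\Delta_K\cong\Z_p$. Let $n=e(A)$, and let $s$ be the number of $p$-adic places of $K$, which is zero for a function field.

We first prove that $H^2(H,A)_K\subset H^2(H,A)_s$. Suppose that $\alpha\notin H^2(H,A)_s$. Choose $G$, $X$ and $\varphi$ as in (\ref{test}), and a character $\nu_0$ of $H^2(G,T_X)$ which does not kill $\varphi_*\on{res}\alpha$. Consider the cyclotomic group $\mathcal G=G\times\Delta_K$, acting on $X$ and $A$ through $G$. The map $\varphi$ is $\mathcal G$-equivariant, because $\Delta_K$ fixes $T_X[n]$. Let $\eta\in H^2(\mathcal G,T_X)$ be the image of $\alpha$, and let $\nu=\nu_0\circ\on{res}^{\mathcal G}_G$. Then $\nu(\eta)\neq0$.

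The character induced by $\nu$ on $H^2(\mathcal G,\mu^X)=\bigoplus H^2(G_x\times\Delta_K,\mu)$ has one component $\nu_x$ for each orbit, and $\nu_x$ factors through $H^2(G_x,\mu)$. To the orbits with non-bicyclic stabilizers we assign distinct $p$-adic places $v$. If $|G|=p^a$, then $[K_v:\Q_p]\geq(p-1)p^a\geq2a$. So Proposition \ref{wild}, applied to $G_x\times\Delta_{K_v}$, gives $\rho_v$ with $\nu_x=\inv_v\circ\rho_v^*$. For the other orbits, Proposition \ref{tame}(2) expresses $\nu_x$ as a sum of such terms, over pairwise disjoint sets of further places.

Thus (\ref{bdry}) holds, and Theorem \ref{real} gives $\rho\colon\Gamma_K\to\mathcal G$ with $\rho^*\eta\neq0$. The composite $\Gamma_K\to G\subset H$ does not kill $\alpha$, so $\alpha\notin H^2(H,A)_K$.

Next we prove that a homomorphism $\rho\colon\Gamma_K\to H$ whose image $G$ is a $p$-group kills $H^2(H,A)_s$. Suppose that $\alpha\in H^2(H,A)_s$ and $\rho^*\alpha\neq0$. We apply Proposition \ref{detect} with $\Gamma_L=\on{Ker}\rho$ and $U_v=\Gamma_v\Gamma_L$. We obtain a covering $G$-set $X$ and a $G$-homomorphism $\varphi\colon A\to T_X[n]$ such that $\varphi_*\rho^*\alpha\neq0$ in $H^2(K,T_X)$.

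If $v$ is not $p$-adic, then $\rho(\Gamma_v)$ is bicyclic, because $\mu_{|G|}\subset K_v$. Hence $X$ is allowed in (\ref{test}), and $\varphi_*\on{res}\alpha$ vanishes in $H^2(G,T_X)$. For a $p$-power $m$, let $\partial_m\colon H^1(G,T_X)\to H^2(G,T_X[m])$ be the connecting map for multiplication by $m$. Then $\varphi_*\on{res}\alpha=\partial_n(u)$ for some $u$, and its image in $H^2(G,T_X[n|G|])$ is $\partial_{n|G|}(|G|u)=0$. As $\Gamma_K$ acts on $T_X[n|G|]$ through $G$, we get $\varphi_*\rho^*\alpha=0$ in $H^2(K,T_X)$, a contradiction.

This settles the case $H=P$. In general, any $\rho\colon\Gamma_K\to H$ has $p$-group image over some extension $K'/K$ of degree prime to $p$, and restriction to $K'$ is injective on $H^2(K,A)$. By the above applied to $K'$, the homomorphism $\rho$ kills $H^2(H,A)_0$ if $K$ is a function field, and $H^2(H,A)_\infty$ if $K$ is a number field. Lemma \ref{finite} completes the proof.
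\end{proof}

\begin{proof}[Proof of Theorem \ref{noroots}]
By restriction and corestriction, we may assume that $H=P$ and $\mu_p\subset F$.

(1)$\Rightarrow$(2). Suppose that the image $\eta$ of $\alpha$ in some $H^2(G,T_X)$ is non-zero, and choose a character $\nu$ with $\nu(\eta)\neq0$. Let $F'\subset F(\mu)$ be the fixed field of $\kappa(G)$. For each orbit with a $p$-adic stabilizer $G_x$, there are finite extensions $k_x$ of a $p$-adic completion of $F'$ with $\Delta_{k_x}=\kappa(G_x)$. After an extension of large degree prime to $p$, Proposition \ref{wild} applies to $k_x$ and $G_x$.

By weak approximation and Krasner's lemma, there is a finite extension $K/F'$ which has the $k_x$ as completions at distinct places, and which is totally ramified at some place not above $p$. The last condition ensures that $\Delta_K=\kappa(G)$. Propositions \ref{wild} and \ref{tame}(1), applied orbit by orbit, give (\ref{bdry}). By Theorem \ref{real}, some $\Gamma_K\to G$ does not kill $\eta$, and so $\alpha\notin H^2(H,A)_K$.

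(2)$\Rightarrow$(1). Let $\rho\colon\Gamma_K\to P$ satisfy $\rho^*\alpha\neq0$, and let $G\subset P\times\Delta$ be the image of $(\rho,\kappa)$. Choose $k$ such that $p^k\geq|P|$, and such that $Z=\{1\}\times\Delta^{p^k}$ lies in $G$ and fixes $\mu_{e(A)}$. Let $D_v\subset G$ be the image of $\Gamma_v$, which is open. We apply Proposition \ref{detect} with $\on{Gal}(L/K)=G/Z$, and with $U_v$ the preimage of $D_v$. It gives a covering $G$-set $X$ and a $G$-homomorphism $A\to T_X$ that does not kill $\alpha$.

It remains to check the stabilizers. The group $D_v$ is $p$-adic if $v$ is, and it is tame otherwise. Any other stabilizer $D$ is generated by $Z$ and one element $(\tau,\delta)$, so it is abelian. Write $\kappa(D)=\Delta^{p^j}$, with $j\leq k$. Then $D\cap P=\ang{\tau^{p^{k-j}}}$ has order dividing $p^j$, and $\kappa(D)\subset1+p^j\Z_p$. Hence $D$ is tame, and (2) fails.
\end{proof}

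\section{Proof of Theorem \ref{surface}}\label{s6}

The argument of \cite{MS} rests on the fact that a representation of $H$ has trivial Picard group and only constant units. We construct a surface with the same two properties, by combining the Godeaux--Serre construction with Terasoma's specialization method \cite{Te}.

\begin{lemma}\label{factorial}
Let $F$ be a Hilbertian field of characteristic different from $p$, and let $H$ be a finite group. There is a smooth geometrically integral surface $Y_0$ over $F$ with a free $H$-action, such that $\on{Pic}(Y_0)=0$ and $\mathcal O(Y_0)^\times=F^\times$.
\end{lemma}

\begin{proof}
Let $V=F[H]^5$. The locus where $H$ does not act freely on $\mathbb P(V)$ has codimension at least $5$. Embed $\mathbb P(V)/H$ in a projective space by invariant forms of some degree $m\geq2$. The preimage $W$ of a general three-dimensional linear section is a smooth complete intersection on which $H$ acts freely \cite[\S20]{Se58}.

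A general pencil of invariant forms of degree $m$ gives a family of smooth $H$-stable surfaces $Y_t\subset W$, parametrized by an open subset $U\subset\mathbb P^1$. Its base locus is a smooth geometrically connected curve. Let $\tilde W$ be the blow-up of $W$ along this curve. By the global invariant cycle theorem \cite[\S6.2]{De}, the part of $H^2(Y_{\bar t},\Q_p(1))$ fixed by geometric monodromy is the image of $H^2(\tilde W_{\bar F},\Q_p(1))$. This image is the line spanned by the hyperplane class $h$.

The arithmetic monodromy group is a compact $p$-adic Lie group, so its Frattini subgroup is open. Since $F$ is Hilbertian, there is $t\in U(F)$ such that $\Gamma_F$ maps onto the monodromy group \cite[\S10.6]{Se}. Set $Y=Y_t$. The Picard group of a smooth complete intersection surface embeds in its second $p$-adic cohomology, and $h$ is not divisible in it \cite[Exp.~XI, Th\'eor\`eme 1.8]{SGA}. Hence $\on{Pic}(Y)=\Z h$.

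In particular, a non-zero $H$-invariant linear form on $V$ cuts out a prime divisor of $Y$. We take for $Y_0$ the complement of this divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Let $Y_0$ be as in Lemma \ref{factorial}, let $L=F(Y_0)$ and $K=L^H$, and let $\rho\colon\Gamma_K\to H$ be the natural map. By (\ref{ms}), the kernel of $\rho^*$ contains $\overline H{}^2(H,A)$.

For the converse, we use a coflasque resolution, as in \cite{CTS}. Let $Q$ be the permutation lattice with basis the set $A$, and let $\Lambda$ be the kernel of $Q\to A$. For every subgroup $H'\subset H$, the map $Q^{H'}\to A^{H'}$ is onto, so $H^1(H',\Lambda)=0$. By Shapiro's lemma, the image of $H^2(H,Q)\to H^2(H,A)$ lies in $\overline H{}^2(H,A)$. We also have an embedding $A=Q/\Lambda\subset\Lambda\otimes\mu_{e(A)}$.

Suppose that $\rho^*\alpha=0$. By Hilbert's Theorem 90, $H^2(H,\Lambda\otimes L^\times)$ embeds in $H^2(K,\Lambda\otimes\mathbb G_m)$, so $\alpha$ maps to zero in $H^2(H,\Lambda\otimes L^\times)$. The sequence
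\[1\to F^\times\to L^\times\to\on{Div}(Y_0)\to0\]
is exact, and $H^1(H,\Lambda\otimes\on{Div}(Y_0))=0$ because $\on{Div}(Y_0)$ is a permutation module. Therefore $\alpha$ maps to zero in $H^2(H,\Lambda\otimes F^\times)$.

As $\mu$ is a direct summand of $\bar F^\times$, the class $\alpha$ also maps to zero in $H^2(H,\Lambda\otimes\mu)$. The connecting map $H^2(H,A)\to H^3(H,\Lambda)$ factors through this group. Thus $\alpha$ comes from $H^2(H,Q)$, and so it belongs to $\overline H{}^2(H,A)$.
\end{proof}

\end{document}
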